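\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\flow}{flow}

\begin{document}

\title{State-Optimal Ranking via Chip-Firing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2012, Cai, Izumi, and Wada gave a self-stabilizing population protocol that ranks $n$ agents using only $n$ states. It runs in parallel time $\Theta(n^2)$, and G\k{a}sieniec, Grodzicki, and Stachowiak asked whether time $o(n^2)$ is possible with $n$ states. We answer this question by constructing a protocol that runs in time $O(n^2/\log n)$. We then prove that every $n$-state ranking protocol needs time $\Omega(n^2/\log n)$. Both proofs treat the protocol as a chip-firing process.
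\end{abstract}

\maketitle

\section{Introduction}

This paper studies how quickly chip-firing can spread $n$ chips over $n$ sites so that each site holds one chip. The question comes from distributed computing. In a population protocol \cite{AADFP06}, each of $n$ anonymous agents holds a state. At every step a uniformly random ordered pair of agents interacts, and the two agents update their states by a fixed deterministic rule. Parallel time is the number of interactions divided by $n$. The self-stabilizing ranking problem asks for a rule that takes the agents from arbitrary initial states to distinct ranks $1,\dots,n$, which never change again. A ranking also elects a leader, namely the agent of rank $1$.

Cai, Izumi, and Wada \cite{CIW12} showed that even self-stabilizing leader election needs $n$ states. A protocol with exactly $n$ states is therefore called state-optimal. They also gave such a protocol: when two agents in state $i$ meet, one of them moves to state $i+1 \bmod n$. Burman et al.\ \cite{BCCDNSX21} proved that it takes time $\Theta(n^2)$.

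The faster protocols found since then use extra states. Expected time $O(n)$ is possible with $O(n)$ states \cite{BCCDNSX21}, and time $O(n\log n)$ with high probability is possible with $n+O(\log^2 n)$ states \cite{BEGHK25}. G\k{a}sieniec, Grodzicki, and Stachowiak \cite{GGS25} obtained time $O(n\log n)$ with $n+O(\log n)$ states and time $O(n^{7/4}\log^2 n)$ with $n+1$ states. With exactly $n$ states they obtained time $O(\min(kn^{3/2},n^2\log^2 n))$ when $k$ ranks are initially missing. They left open whether a state-optimal protocol can stabilize from every configuration in time $o(n^2)$. The best earlier lower bound that we know of is $\Omega(n)$ \cite{BCCDNSX21}. Other trade-offs between time and space appear in \cite{ABFGH25,Sudo25,Dual26}.

Here we show that the optimal time with $n$ states is $\Theta(n^2/\log n)$. The upper bound (Theorem~\ref{upper}) answers the question of \cite{GGS25}. The lower bound (Theorem~\ref{lower}) shows that no state-optimal protocol improves on ours by more than a constant factor.

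Our upper bound adapts the method that Klivans and Liscio \cite{KL20} used to prove that labeled chip-firing sorts. They number the firing moves at each site backward from the end of the process, and a count of chips then shows that the last moves form a grid. Coarse bounds on the earlier moves are enough to finish their proof. We use the same numbering and the same count to find how many chips are present at a move, and hence how long the move takes. Their grid reappears on the trees from which our protocol is built.

Two other earlier ideas play a role. The graphs on which our process always terminates are instances of the coEulerian graphs of Farrell and Levine \cite{FL16}, and our construction starts from the directed cacti discussed there. The ring of traps in \cite{GGS25} is also a directed cactus, with loops.

In Section~\ref{ranking}, we construct the protocol and bound its running time. In Section~\ref{slow}, we show that every state-optimal protocol has a slow initial configuration. In Section~\ref{related}, we apply both results to leader election.

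\section{Ranking}\label{ranking}

Let $V$ be a set of $n$ states. A \emph{ranking protocol} on $V$ is one that, from every initial configuration and with probability $1$, \emph{stabilizes}: it reaches a configuration in which the $n$ agents hold distinct states and no interaction changes a state. Every pair of distinct states occurs in that configuration. So, as observed in \cite{GGS25}, the protocol consists of one rule $(v,v)\to(w,w')$ for each $v\in V$, and all other interactions do nothing.

Draw the arcs $v\to w$ and $v\to w'$ for each rule. The result is a directed graph $G$ in which every vertex has outdegree $2$, with loops and parallel arcs allowed. We regard an agent in state $v$ as a chip at $v$, and write $c(v)$ for the number of chips there. An interaction of two chips at $v$ \emph{fires} $v$, sending one chip along each of its arcs. The process ends when $c=\one$.

\begin{example}
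Take the rules $(1,1)\to(1,2)$, $(2,2)\to(2,3)$ and $(3,3)\to(1,1)$. Start with one chip at vertex $1$ and two chips at vertex $3$. Firing the vertices $3,1,1,2$ in turn gives the chip counts
\[
(1,0,2)\to(3,0,0)\to(2,1,0)\to(1,2,0)\to(1,1,1).
\]
\end{example}

We can now state the first main result. Throughout the paper $n$ is sufficiently large, and all implied constants are absolute.

\begin{theorem}\label{upper}
There is a ranking protocol with $n$ states that, from every initial configuration, stabilizes in parallel time $O(n^2/\log n)$, both in expectation and with probability at least $1-e^{-\sqrt n}$.
\end{theorem}

The proof has three parts.
\begin{enumerate}
\item Turn a count of chips at each move into a bound on running time.
\item Build a graph on which all configurations stabilize and chips flow evenly.
\item Bound the number of remaining moves coarsely, and then follow a grid of moves to the end of the process.
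\end{enumerate}

The Laplacian of $G$ is
\[
\Delta u(v)=2u(v)-\sum_{w\to v}u(w),
\]
where the sum is over all arcs into $v$, including loops. The entries of $\Delta u$ sum to $0$. If the initial configuration is $c_0$ and each $v$ has fired $u(v)$ times, then $c=c_0-\Delta u$. We need the following standard fact.

\begin{theorem}[{\cite[Proposition 4.1]{BL92}}]\label{period}
If $G$ is strongly connected, then the kernel of $\Delta$ is spanned by a vector with positive integer entries.
\end{theorem}

Let $p$ be a positive vector in the kernel, and set
\[
Qh(v)=\frac1{2p(v)}\sum_{w\to v}p(w)h(w).
\]
Then $Q$ is an irreducible stochastic matrix with stationary measure $p$, and
\begin{equation}\label{Q}
\Delta(ph)=2p\,(h-Qh).
\end{equation}
This gives the \emph{minimum principle}: if $\Delta u\ge0$ outside a nonempty set $X$, then $u/p$ attains its minimum on $X$.

\subsection{Moves Counted from the End}

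In this section it is convenient to let each pair of agents interact at the times of an independent Poisson process of rate $1$. Then $v$ fires at rate $\binom{c(v)}2$. We call the time in this model \emph{clock time}.

Suppose that $U:V\to\Z_{\ge0}$ satisfies $\Delta U=c_0-\one$, and put $R=U-u$. Then
\begin{equation}\label{count}
c(v)=1+2R(v)-\sum_{w\to v}R(w).
\end{equation}
If $R\ge0$ and $R(v)=0$, then $c(v)\le1$ and $v$ cannot fire. Hence $R\ge0$ at all times, which is the usual least action principle. If $R$ reaches $0$, the protocol has stabilized. Following \cite{KL20}, we write $v_j$ for the move that lowers $R(v)$ from $j$ to $j-1$.

Let $s\ge0$ be an integer. An \emph{$s$-schedule} of length $N$ is a sequence of functions $B_0,\dots,B_N:V\to\Z_{\ge0}$ such that, for each $t<N$ and each $v$, at least one of the following holds:
\begin{align}
B_{t+1}(v)&\ge\min\{B_t(v),U(v)\},\tag{S1}\\
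2B_{t+1}(v)&\ge\sum_{w\to v}B_t(w)+s-1.\tag{S2}
\end{align}
A schedule divides the moves into layers. Once $R\le B_t$, each move needed to reach $R\le B_{t+1}$ takes place with at least $s+2$ chips present. The next lemma combines this with the standard path count from last-passage percolation.

\begin{lemma}[Schedules]\label{schedule}
Let $B_0,\dots,B_N$ be an $s$-schedule, and suppose that the current state satisfies $R\le B_0$. For every $x>0$, with probability at least $1-e^{-x}$ we have $R\le B_N$ after a further clock time of
\[
\frac{2(4N+\ln n+x)}{s+1}.
\]
\end{lemma}

\begin{proof}
Let $R_0$ be the current value of $R$, and replace $B_t$ by $\min\{R_0,B_0,\dots,B_t\}$. The new sequence is nonincreasing in $t$, and it satisfies (S2) whenever $B_{t+1}(v)<B_t(v)$.

Give each move $v_j$ an independent exponential variable $\xi(v,j)$ of mean $1$. The process can be generated by performing $v_j$ when the integral of $\binom{c(v)}2$, taken since the previous move at $v$ or since the start, reaches $\xi(v,j)$.

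Let $\tau_t(v)$ be the first time at which $R(v)\le B_t(v)$, so that $\tau_0=0$. Let $\tau$ be the maximum of $\tau_t$ over $v$ and its in-neighbors. After time $\tau$, if $R(v)=B_{t+1}(v)+i$ with $i\ge1$, then \eqref{count} and (S2) give $c(v)\ge s+2i$. Therefore $\tau_{t+1}(v)\le\tau+Z_t(v)$, where
\[
Z_t(v)=\sum_{i=1}^{B_t(v)-B_{t+1}(v)}\xi\bigl(v,B_{t+1}(v)+i\bigr)\Big/\binom{s+2i}{2}.
\]
The variables $Z_t(v)$ involve disjoint sets of moves, so they are independent. Put $\theta=(s+1)/2$. We have $\binom{s+2i}2\ge2\theta$ and $\sum_{i\ge1}\binom{s+2i}2^{-1}\le1/\theta$. Since $(1-z)^{-1}\le e^{2z}$ for $0\le z\le1/2$, it follows that $\mathbb{E}\,e^{\theta Z_t(v)}\le e^2$.

Iterating the inequality for $\tau_{t+1}$ bounds $\max_v\tau_N(v)$ by the largest of the sums $\sum_{t<N}Z_t(w_t)$ in which each $w_{t+1}$ is $w_t$ or one of its two out-neighbors. There are at most $n3^N$ such sums. The probability that one of them exceeds $y$ is at most $n3^Ne^{2N-\theta y}\le ne^{4N-\theta y}$.
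\end{proof}

\subsection{The Protocol}

Let $\cT$ be a plane tree with root $\rho$, in which every vertex has at most two children and some leaves are \emph{marked}. Write $\cT_v$ for the subtree rooted at $v$. We obtain a graph $G$ by giving each vertex $v$ two arcs.
\begin{itemize}
\item The \emph{down} arc goes to the first child of $v$. It is a loop if $v$ is an unmarked leaf, and it goes to $\rho$ if $v$ is a marked leaf.
\item The \emph{forward} arc goes to the next sibling of $v$, or to the parent if there is no next sibling. It is a loop if $v=\rho$.
\end{itemize}
This graph is strongly connected. See Figure~\ref{fig} for an example.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,thick,scale=0.85,
  vx/.style={draw,circle,inner sep=2pt}]
\node[vx] (r) at (0,0) {$9$};
\node[vx] (x1) at (-2,-1.4) {$6$};
\node[vx] (x2) at (2,-1.4) {$4$};
\node[vx] (h1) at (-3.1,-2.8) {$6$};
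\node[vx,fill=gray!30] (z1) at (-0.9,-2.8) {$3$};
\node[vx] (h2) at (0.9,-2.8) {$4$};
\node[vx,fill=gray!30] (z2) at (3.1,-2.8) {$2$};
\foreach \s/\t in {r/x1,x1/x2,x2/r,x1/h1,h1/z1,z1/x1,x2/h2,h2/z2,z2/x2}
  {\draw[->] (\s) -- (\t);}
\path[->] (r) edge[loop above] (r) (h1) edge[loop below] (h1)
  (h2) edge[loop below] (h2);
\draw[->,dashed] (z1) -- (r);
\draw[->,dashed] (z2) to[bend right=45] (r);
\end{tikzpicture}
\caption{The graph of a tree with two marked leaves (shaded). The numbers are the entries of a vector in the kernel of $\Delta$.}
\label{fig}
\end{figure}

For $v\ne\rho$, let $v^-$ be the previous sibling of $v$, or its parent if there is none. For unmarked $v$, let $v^+$ be the last child of $v$, or $v$ itself if $v$ is a leaf. The arcs into $v\ne\rho$ come from $v^-$ and, if $v$ is unmarked, from $v^+$. The arcs into $\rho$ come from $\rho$, from $\rho^+$ and from the marked leaves. With $d(v)=u(v)-u(v^-)$, we get for $v\neq\rho$
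\begin{equation}\label{incr}
\Delta u(v)=
\begin{cases}
d(v)+u(v)&\text{if $v$ is marked,}\\
d(v)-\sum_{y\text{ a child of }v}d(y)&\text{otherwise.}
\end{cases}
\end{equation}

We now choose the tree. Let $K=2^k$ be the largest power of $2$ that is at most $\frac1{50}\log_2n$, and let $L=\lceil n/K\rceil$, so that $L=\Theta(n/\log n)$.

A \emph{reservoir} is a tree with no marked leaves in which the subtree of each child is at most half as large as the subtree of its parent. Reservoirs of every size exist. The tree $Y_0$ has a root whose first child is the root of a reservoir and whose second child is a marked leaf. For $j\ge1$, the tree $Y_j$ is a path of $2^j$ vertices, starting at the root, with two copies of $Y_{j-1}$ attached below its last vertex.

We take $\cT=Y_k$. It has $K$ reservoirs, and the other $(k+2)K$ vertices form the \emph{core}. The reservoirs in different copies may differ in size. We choose their sizes to be at most $L$ and to make $|\cT|=n$. The depth of $\cT$ is $O(\log n)$. Our protocol is the graph $G$ of this tree.

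\begin{lemma}[Solvability]\label{solve}
Every $f:V\to\Z$ with sum $0$ equals $\Delta u$ for some $u:V\to\Z$. Moreover, let $\pi$ be the positive integer vector in the kernel of $\Delta$ whose entries have no common factor, and put $b=\pi(\rho)$ and $p=\pi/\min\pi$. Then
\[
2\le b\le n^{1/10},\qquad 1\le p\le\pi\le b,\qquad p\le16\text{ on the reservoirs}.
\]
\end{lemma}

\begin{proof}
For $v\ne\rho$, the equations $\Delta u=f$ on $\cT_v$ involve only the values of $u$ on $\cT_v$ and the value $I=u(v^-)$. Put $J=u(v)$. For coprime integers $1\le\alpha\le\beta$, say that $\cT_v$ has \emph{type} $(\alpha,\beta)$ if the following holds. For each integer-valued $f$ there is an integer $\gamma$ such that an integer pair $(I,J)$ extends to an integer solution exactly when
\[
\beta J-\alpha I=\gamma.
\]
Note that $\gamma=0$ when $f=0$. Define the type of the union of the subtrees of the children of $v$ in the same way, with $I=u(v)$ and $J=u(v^+)$. There are three rules.

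(i) An unmarked leaf has type $(1,1)$ and a marked leaf has type $(1,2)$. This is immediate from \eqref{incr}.

(ii) If two sibling subtrees have types $(\alpha_1,\beta_1)$ and $(\alpha_2,\beta_2)$, and $\gcd(\alpha_1,\beta_2)=\gcd(\alpha_2,\beta_1)=1$, then their union has type $(\alpha_1\alpha_2,\beta_1\beta_2)$. Indeed, we need an integer $H$ with $\beta_1H-\alpha_1I=\gamma_1$ and $\beta_2J-\alpha_2H=\gamma_2$. Eliminating $H$ gives
\[
\beta_1(\beta_2J-\gamma_2)=\alpha_2(\alpha_1I+\gamma_1).
\]
Conversely, this equation forces $\beta_1$ to divide $\alpha_1I+\gamma_1$, and the quotient serves as $H$.

(iii) If the children of $v\neq\rho$ together have type $(\alpha,\beta)$, then $\cT_v$ has type $(\beta,2\beta-\alpha)$. Indeed, the equation at $v$ says that $u(v^+)=2J-I-f(v)$, so the condition is $\beta(2J-I-f(v))-\alpha J=\gamma$.

The hypothesis of (ii) holds when the two types are equal, and when one of them is $(1,1)$. So every subtree of a reservoir has type $(1,1)$, and $Y_0$ has type $(\alpha_0,\beta_0)=(2,3)$. For $j\ge1$, put $g=\beta_{j-1}^2-\alpha_{j-1}^2$. Applying (ii) once and (iii) $2^j$ times shows that $Y_j$ has type
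\[
(\alpha_j,\beta_j)=\bigl(\beta_{j-1}^2+(2^j-1)g,\ \beta_{j-1}^2+2^jg\bigr).
\]
As $g\le\beta_{j-1}^2$, we get $\beta_j/\alpha_j\le1+2^{-j}$ and $\beta_j\le2^{j+1}\beta_{j-1}^2$. The second inequality says that $\log_2\beta_j+j+3$ at most doubles at each step, so $\log_2\beta_j\le5\cdot2^j$. The same computation shows that the children of $\rho$ together have a type $(a,b)$ with $9\le b\le2^{5K}\le n^{1/10}$.

Since $a$ and $b$ are coprime, $bJ-aI=\gamma$ has an integer solution for every $\gamma$. This solves $\Delta u=f$ away from $\rho$. The equation at $\rho$ follows because both sides sum to $0$. For $f=0$, the pair $(I,J)=(b,a)$ gives an integer kernel vector with coprime entries, which is $\pi$ by Theorem~\ref{period}.

If $\cT_v$ has type $(\alpha,\beta)$, then $\pi(v)/\pi(v^-)=\alpha/\beta\le1$. Hence $\pi\le b$. It also follows that $\pi$ is constant on each reservoir, where it is twice its value at the sibling marked leaf, and that the minimum of $\pi$ is attained at a marked leaf. Finally, the values of $\pi$ at corresponding core vertices of two sibling copies of $Y_j$ have ratio $\beta_j/\alpha_j$. So the values at any two marked leaves have ratio at most $\prod_{j\ge0}(1+2^{-j})\le e^2<8$.
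\end{proof}

\begin{remark}
Without marked leaves, $G$ is a directed cactus, and all traffic between a subtree and its complement uses one arc in each direction. The marked leaves open $K$ parallel routes. The paths in the trees $Y_j$ balance the flow among these routes. The price is that $b$ grows exponentially with $K$, which is why $K$ is only logarithmic in $n$.
\end{remark}

\subsection{The Running Time}

Fix an initial configuration $c_0$. By Lemma~\ref{solve}, there is an integer vector $U$ with $\Delta U=c_0-\one$. After adding an integer multiple of $\pi$, we may assume that
\[
U\ge0\quad\text{and}\quad U(q)<\pi(q)\text{ for some vertex }q.
\]
We show that $R=U-u$ falls to $0$ in clock time $O(L)$. We always apply Lemma~\ref{schedule} with $x=L$. In the next three lemmas, \emph{with high probability} means with probability $1-O(e^{-L}\log n)$.

\begin{lemma}[Coarse Bounds]\label{coarse}
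With high probability, $R\le19Lp$ after clock time $O(L)$.
\end{lemma}

\begin{proof}
Define $\psi$ by $\psi(\rho)=L$ and by the following increments $d(v)=\psi(v)-\psi(v^-)$. If $v$ is in a reservoir, then $d(v)=|\cT_v|$. If $v$ is a marked leaf whose sibling reservoir has $m$ vertices, then $d(v)=1-m$. Otherwise $d(v)$ is the number of core vertices in $\cT_v$.

The value of $\psi$ at a marked leaf exceeds the value at its parent by $1$, and all other increments are positive. So $\psi\ge L$, and \eqref{incr} gives $\Delta\psi\ge1$ away from $\rho$. The chain $v,v^-,v^{--},\dots,\rho$ has at most two vertices at each depth and meets at most one reservoir. Its reservoir vertices contribute at most $4L$ to $\psi(v)$, and its core vertices contribute at most $O(\log^3n)$. Thus $\psi\le6L$.

Away from $\rho$ we have $\Delta(U+\psi)\ge0$. By the minimum principle,
\[
\frac{U(\rho)}{p(\rho)}\le\frac{U(q)+\psi(q)}{p(q)}\le b+6L\le7L.
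\]
The function $7Lp+n\psi-U$ is then nonnegative at $\rho$ and has nonnegative Laplacian elsewhere. So $R\le U\le7Lp+n\psi$.

Suppose that $R\le7Lp+\lambda\psi$, where $\lambda\ge4$ is a power of $2$. With $N=24L$, put
\[
\lambda_t=\lambda\Bigl(1-\frac t{2N}\Bigr),\qquad B_t=\lfloor7Lp+\lambda_t\psi\rfloor\qquad(0\le t\le N).
\]
Condition (S1) holds at $\rho$, because $B_{t+1}(\rho)\ge U(\rho)$. At any other vertex,
\[
2B_{t+1}(v)-\sum_{w\to v}B_t(w)\ge\lambda_t\Delta\psi(v)-\frac\lambda N\psi(v)-2\ge\frac\lambda4-2.
\]
So this is an $s$-schedule with $s+1=\lambda/4$. By Lemma~\ref{schedule}, we can replace $\lambda$ by $\lambda/2$ in clock time $O(L/\lambda)$.

Begin with the least power of $2$ that is at least $n$, and repeat. The times form a geometric series with sum $O(L)$. At the end, $R\le7Lp+2\psi\le19Lp$.
\end{proof}

Let $S$ consist of the core, the vertex $q$ and the ancestors of $q$. Then $|S|=O(\log^2n)$. The set $S$ is closed under taking ancestors, and every vertex outside $S$ lies in a reservoir. Let $\ell(v)=O(\log n)$ be the number of steps $v\mapsto v^-$ needed to reach $S$ from $v$.

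Call a function $F$ \emph{flat} if $F(v)=F(v^-)$ for all $v\notin S$. A flat function is determined by its values on $S$, and it satisfies $F(v^+)=F(v)$ for $v\notin S$. By \eqref{incr} and induction from the leaves, $F$ is flat if and only if $\Delta F=0$ outside $S$. In particular, $p$ is flat. Because each vertex has at most two children, we also have
\begin{equation}\label{ell}
\begin{aligned}
&\ell(v^-)=\ell(v)-1,\quad \ell(v^+)\le\ell(v)+2&&\text{for }v\notin S,\\
&\textstyle\sum_{w\to v}\ell(w)\le3&&\text{for }v\in S.
\end{aligned}
\end{equation}

For $v\notin S$, equation \eqref{count} shows that the move $v_j$ is available once the moves $v_{j+1}$, $(v^-)_j$ and $(v^+)_{j+1}$ have been made. This is the pattern of the grid in \cite{KL20}. In terms of schedules, (S2) holds at $v\notin S$ with $s=0$ whenever
\begin{equation}\label{grid}
B_t(v^-)\le B_{t+1}(v)\quad\text{and}\quad B_t(v^+)\le B_{t+1}(v)+1.
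\end{equation}

\begin{lemma}[Descent Along the Grid]\label{descent}
There is an integer $M=O(b^2\log^3n)$ with the following property. If $R\le19Lp$, then with high probability $R\le M$ after a further clock time $O(L)$.
\end{lemma}

\begin{proof}
Let $\chi$ be the real function with $\chi(q)=0$, $\Delta\chi=2b$ on $S\setminus\{q\}$, and $\Delta\chi=0$ outside $S$. It exists by Theorem~\ref{period}. It is flat, and it is nonnegative by the minimum principle.

To bound $\chi$, put $\omega=\chi/p$. For real $\theta$, let $A=\{v:\omega(v)>\theta\}$. Summing $\Delta(\chi-\theta p)$ over $A$ gives
\[
\sum_{w\to v\text{ leaving }A}p(w)(\omega(w)-\theta)+\sum_{w\to v\text{ entering }A}p(w)(\theta-\omega(w))\le2b|S|.
\]
Every term is nonnegative. Taking $\theta=\omega(v)$ shows that $\omega(w)\le\omega(v)+2b|S|$ for every arc $w\to v$. Each vertex has a directed path to $q$, through $\rho$, of length $O(\log n)$. Hence $\chi=O(b^2\log^3n)$.

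For $0\le t\le N=48(19L-b)$, put
\[
y_t=\Bigl(19L-\frac t{48}\Bigr)p+\chi+\frac\ell3,\qquad B_t=\lfloor y_t\rfloor.
\]
We check that this is a $0$-schedule. At $q$ we have $y_{t+1}(q)\ge bp(q)\ge\pi(q)>U(q)$, so (S1) holds.

If $v\notin S$, then $p(v)\le16$, so $y_{t+1}(v)\ge y_t(v)-1/3$. By flatness and \eqref{ell}, we have $y_t(v^-)=y_t(v)-1/3$ and $y_t(v^+)\le y_t(v)+2/3$. This gives \eqref{grid}.

If $v\in S\setminus\{q\}$, then \eqref{ell} gives
\[
2B_{t+1}(v)-\sum_{w\to v}B_t(w)\ge2b-\frac{p(v)}{24}-1-2\ge-1,
\]
which is (S2).

Lemma~\ref{schedule} now gives $R\le bp+\chi+\ell/3=O(b^2\log^3n)$ in clock time $O(L)$.
\end{proof}

\begin{lemma}[Last Moves]\label{last}
If $R\le M$, then with high probability $R=0$ after a further clock time $O(L)$.
\end{lemma}

\begin{proof}
We construct a $0$-schedule in blocks. Each block starts from a flat integer function $F$ with $0\le F\le M$ and $F(q)<\pi(q)$. The first $F$ agrees with $R$ on $S$.

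For $0\le t\le3M+\max\ell$, let $B_t=F$ on $S$, and let
\[
B_t(v)=\max\Bigl\{F(v),\ \Bigl\lfloor M+\frac{\ell(v)-t}3\Bigr\rfloor\Bigr\}\qquad\text{for }v\notin S.
\]
Condition (S1) holds on $S$. Outside $S$, flatness and \eqref{ell} give \eqref{grid}. The first of these functions is at least $M$ outside $S$, and the last is $F$.

If $F=0$, we stop. Otherwise $F$ is not an integer multiple of $\pi$, since $F\ge0$ and $F(q)<\pi(q)$. So $\Delta F\ne0$. The entries of $\Delta F$ are integers with sum $0$, so $\Delta F(v)\ge1$ for some $v$. This vertex lies in $S$ and has $F(v)\ge1$. Add one step that lowers the value at $v$ by $1$ and changes nothing else. Condition (S2) at $v$ is exactly $\Delta F(v)\ge1$.

Start the next block from the flat function with these new values on $S$. The step joining the two blocks lowers no value, so it satisfies (S1).

Each block but the last lowers $\sum_{v\in S}F(v)$ by $1$, so there are at most $|S|M+1$ blocks. The schedule starts above $R$, ends at $0$, and has length
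\[
O\bigl(|S|M(M+\log n)\bigr)=O(b^4\log^8n)=o(L).
\]
Lemma~\ref{schedule} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
The moves are limited by $U$, and by Lemma~\ref{coarse} the process is finite. Lemmas~\ref{coarse}, \ref{descent} and~\ref{last}, with the strong Markov property, show that the protocol stabilizes within clock time $CL$ with probability $1-O(e^{-L}\log n)$, for some constant $C$. The number of interactions in this time is Poisson with mean $CL\binom n2$. It exceeds twice its mean with probability $e^{-\Omega(n^2)}$. So the parallel time is $O(nL)=O(n^2/\log n)$ with probability at least $1-e^{-\sqrt n}$.

This bound holds from every configuration. Applying it to successive time intervals shows that the protocol stabilizes with probability $1$, and gives the bound in expectation.
\end{proof}

\section{Slow Configurations}\label{slow}

We now show that Theorem~\ref{upper} is best possible.

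\begin{theorem}\label{lower}
Every ranking protocol with $n$ states has an initial configuration from which, with probability at least $1-e^{-\sqrt n}$, stabilization takes parallel time $\Omega(n^2/\log n)$.
\end{theorem}

Let $G$ be the graph of an arbitrary ranking protocol. Chips placed at one vertex must eventually reach all vertices, so $G$ is strongly connected. Let $\kappa(r)$ be the number of spanning trees of $G$ with all arcs directed toward $r$. We show that many spanning trees force many moves, and that few spanning trees force a bottleneck.

\subsection{Many Spanning Trees}

Let $\Delta_r$ be the matrix of $\Delta$ without row and column $r$. We use a standard description of the sandpile group, stated here for outdegree $2$.

\begin{theorem}[{\cite[Lemma 2.8 and Corollary 2.16]{HLMPPW08}}]\label{group}
The group $\Z^{V\setminus\{r\}}/\Delta_r\Z^{V\setminus\{r\}}$ has order $\kappa(r)$, and each of its classes contains a vector with entries in $\{0,1\}$.
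\end{theorem}

The next lemma rests on the fact that the sandpile group of a coEulerian graph is cyclic \cite[Theorem 1.2]{FL16}. We include the short argument.

\begin{lemma}\label{many}
For each $r$, there is a configuration that cannot stabilize until $r$ has fired at least $\kappa(r)-1$ times.
\end{lemma}

\begin{proof}
Choose a vector with entries in $\{0,1\}$ from each class, and extend it to a configuration $c_0$ of $n$ chips by placing the remaining chips at $r$. Stabilize each $c_0$ with as few firings of $r$ as possible, and let $U$ count the firings. The equation $c_0=\one+\Delta U$ shows that $U(r)$ determines the class of $c_0$ restricted to $V\setminus\{r\}$. So $U(r)$ takes $\kappa(r)$ distinct nonnegative values.
\end{proof}

\subsection{Few Spanning Trees}

Let $\pi$ be a positive vector in the kernel of $\Delta$, and give each arc $v\to w$ the weight $\pi(v)$. Let $\flow(A)$ be the total weight of the arcs leaving a set $A$. Since $\Delta\pi=0$, this is also the total weight of the arcs entering $A$.

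Choose $\mu$ so that at least $n/2$ vertices have $\pi\le\mu$ and at least $n/2$ have $\pi\ge\mu$. Call $v$ \emph{low} if $\pi(v)\le\mu$, and \emph{high} otherwise.

\begin{lemma}[Bottleneck]\label{cut}
Let $r$ be a low vertex, and put $\sigma=2\log_2\kappa(r)$. There is a set $A$ with $n/8\le|A|\le7n/8$ and $\flow(A)\le(3\sigma+3)\mu$.
\end{lemma}

\begin{proof}
Grow a spanning tree $T$ directed toward $r$. At each step, add a new vertex together with one of its arcs into the current tree, choosing a high vertex whenever possible. Let $T_v$ consist of $v$ and its descendants. Call an arc $v\to w$ \emph{stray} if it is not in $T$ and $w\notin T_v$. Each vertex is the tail of at most one stray arc.

We first claim that there are at most $\sigma$ stray arcs. Draw $T$ in the plane, and consider its left-to-right and right-to-left preorders. In at least one of them, the head of a given stray arc precedes its tail. So in one fixed preorder, at least half of the stray arcs point backward, as do all the arcs of $T$. We may substitute any subset of these stray arcs for the tree arcs with the same tails, and the result is again a spanning tree directed toward $r$. This proves the claim.

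Call $v$ \emph{clean} if $v\ne r$ and no stray arc has its tail in $T_v$. Otherwise call it \emph{dirty}. If $v$ is clean, then the only arc leaving $T_v$ is the tree arc of $v$, so $\flow(T_v)=\pi(v)$. In particular, if $v$ is clean and low, then every arc entering $T_v$ has a low tail.

List the low vertices as $y_1=r,y_2,\dots,y_N$ in the order in which they were added. Let $P_i$ be the set of vertices added before $y_i$, and let $P_{N+1}=V$. No high vertex outside $P_i$ has an arc into $P_i$. Hence $V\setminus P_i$ is a disjoint union of subtrees with low roots, which we call the \emph{branches} at stage $i$. One of them is $T_{y_i}$.

Let $A_i$ be the union of the branches with dirty roots, so that $A_1=V$ and $A_{N+1}=\emptyset$. For $i\ge2$ there are at most $\sigma$ such branches. An arc leaving $A_i$ is either the tree arc of one of their roots, or a stray arc into $P_i$ or into a branch with a clean root. In each case its tail is low. So for all $i$,
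\begin{equation}\label{Ai}
\flow(A_i)\le2\sigma\mu.
\end{equation}

The \emph{successors} of a low vertex $v$ are the low vertices whose nearest low proper ancestor is $v$. Passing from stage $i$ to stage $i+1$ replaces the branch $T_{y_i}$ by the subtrees of the successors of $y_i$.

Let $v=y_i$, and let $C$ be the union of the subtrees of any set of clean successors of $v$. Every arc entering $C$ has a low tail. Such an arc is stray, or comes from $v$, or comes from a proper ancestor of $v$. The first two kinds have total weight at most $(\sigma+2)\mu$. Arcs of the third kind start in $P_i$, so they enter $A_i\cup T_v$. This set has flow at most $(2\sigma+1)\mu$ by \eqref{Ai}, since $v$ is either clean or has $T_v\subseteq A_i$. Thus
\begin{equation}\label{C}
\flow(C)\le(3\sigma+3)\mu.
\end{equation}

Call a set \emph{narrow} if its flow is at most $(3\sigma+3)\mu$, and \emph{small} if it has fewer than $N/4$ low vertices. Since $N\ge n/2$, it suffices to find a narrow set with between $N/4$ and $3N/4$ low vertices. Suppose that there is none. Then a narrow set with at most $N/2$ more low vertices than some small set is itself small.

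For low $v$, let $C_v$ be the union of the subtrees of all clean successors of $v$. We show by induction from the leaves that $C_v$ is small, and that $T_v$ is small if $v$ is clean. The subtrees making up $C_v$ are small by induction. Adding them one at a time and using \eqref{C} shows that $C_v$ is small. If $v$ is clean, then $T_v$ is narrow and has exactly one more low vertex than $C_v$, so it is small as well.

Finally, every low vertex of $A_i\setminus A_{i+1}$ lies in $\{y_i\}\cup C_{y_i}$, so there are at most $N/2$ of them. By \eqref{Ai} and downward induction on $i$, every $A_i$ is small. This is a contradiction, because $A_1=V$.
\end{proof}

Large piles fire quickly, so a bottleneck alone does not give a lower bound. We also need to limit the speed at which the firing counts can grow.

\begin{lemma}[Speed Bounds]\label{speed}
Let $p$ be a positive vector in the kernel of $\Delta$, and let $D\ge1$. Suppose that all chips start in a set $X$ on which $1\le p\le2$, with at most $D$ chips at each vertex. Let $u$ count the firings in the first $m$ interactions, and put $t=m/\binom n2$. For every $x>0$, with probability at least $1-2ne^{-x}$,
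\[
u\le(24D^2t+Dx)\,p.
\]
\end{lemma}

\begin{proof}
At each step, let $h=u/p$, $y=e^{h/D}$ and $\Phi=\sum_{v\in X}p(v)y(v)$. By \eqref{Q},
\[
c=c_0+2p\,(Qh-h).
\]
Outside $X$ we have $c_0=0\le c$, so $h\le Qh$ there. Hence $h$ attains its maximum on $X$. Jensen's inequality gives $e^{Qh/D}\le Qy$ everywhere, and so $y\le Qy$ outside $X$. Since $p$ is stationary for $Q$, the sums of $p\,Qy$ and $py$ over $V$ are equal. Therefore
\begin{equation}\label{stat}
\sum_{v\in X}p(v)\,Qy(v)\le\Phi.
\end{equation}

Let $v\in X$ and $z=\max\{0,(Qh(v)-h(v))/D\}$. Then $c(v)\le D(1+4z)$. As $(1+4z)^2\le12e^z$ for $z\ge0$, we get
\[
c(v)^2y(v)\le12D^2\bigl(y(v)+Qy(v)\bigr).
\]
The next interaction fires $v$ with probability at most $c(v)^2/\bigl(2\binom n2\bigr)$. If it does, $\Phi$ increases by
\[
p(v)y(v)\bigl(e^{1/(Dp(v))}-1\bigr)\le2y(v)/D.
\]
Summing over $X$, and using \eqref{stat} and $p\ge1$, we find that the expected increase in $\Phi$ is at most $24D\Phi/\binom n2$.

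Initially $\Phi\le2n$, so after $m$ interactions $\mathbb{E}\,\Phi\le2ne^{24Dt}$. Since $\max h\le D\ln\Phi$, the lemma follows from Markov's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
If $\kappa(r)>n^3$ for some $r$, then Lemma~\ref{many} gives a configuration that always needs at least $n^3$ interactions. So assume that $\kappa(r)\le n^3$ for all $r$. Lemma~\ref{cut} then gives a set $A$ with
\[
n/8\le|A|\le7n/8,\qquad\flow(A)\le21\mu\log_2n.
\]
After replacing $A$ by its complement if necessary, we may assume that at least $n/4$ vertices of $A$ have $\pi\ge\mu$. Since $\sum_{j\ge0}2^{-j/2}<4$, there is a $j\ge0$ for which
\[
X=\{v\in A:2^j\mu\le\pi(v)<2^{j+1}\mu\}
\]
has at least $2^{-j/2}n/16$ elements. Spread the $n$ chips as evenly as possible over $X$. Each vertex receives at most $D=17\cdot2^{j/2}$ chips.

Apply Lemma~\ref{speed} with $p=\pi/(2^j\mu)$ and $x=2\sqrt n$. With probability at least $1-e^{-\sqrt n}$, the number of chips sent out of $A$ in the first $t\binom n2$ interactions is at most
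\[
(24D^2t+Dx)\,\frac{\flow(A)}{2^j\mu}=O\bigl((t+\sqrt n)\log n\bigr).
\]
This is less than $n/8$ when $t$ is a sufficiently small constant multiple of $n/\log n$. The protocol cannot stabilize until at least $|V\setminus A|\ge n/8$ chips have left $A$. It therefore needs $\Omega(n^3/\log n)$ interactions.
\end{proof}

\section{Related Results}\label{related}

In leader election, each state is designated as a leader state or a follower state. A self-stabilizing protocol must reach, from every configuration, a configuration with exactly one leader and keep exactly one leader from then on. A configuration is \emph{silent} if no interaction changes a state. A protocol is silent if it reaches such a configuration with probability $1$.

\begin{corollary}
Among silent self-stabilizing leader election protocols with $n$ states, the least possible worst-case expected parallel time to reach a silent configuration is $\Theta(n^2/\log n)$.
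\end{corollary}

\begin{proof}
For the upper bound, designate one state of the protocol in Theorem~\ref{upper} as the leader state.

For the lower bound, consider a silent configuration of any such protocol. It must have exactly one leader. Suppose that two agents share a state, which is then a follower state. Changing the state of the leader to this state gives a silent configuration with no leader, which is impossible. So every silent configuration contains all $n$ states. The protocol is therefore a ranking protocol, and Theorem~\ref{lower} applies.
\end{proof}

\section{Discussion}

The factor $\log n$ comes from a conflict between two needs of a state-optimal protocol.
\begin{enumerate}
\item To move many chips quickly, the graph needs many parallel routes.
\item To place the last few chips quickly, the graph needs few spanning trees.
\end{enumerate}
Lemma~\ref{cut} shows that the number of spanning trees grows exponentially with the capacity of the routes. Lemma~\ref{many} shows that a fast protocol has only polynomially many spanning trees. This leaves room for $O(\log n)$ routes, and the protocol of Section~\ref{ranking} uses that many.

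Together with the $(n+1)$-state protocol of \cite{GGS25}, Theorem~\ref{lower} shows that one extra state reduces the optimal time by a polynomial factor. We have not determined the optimal time with $n+1$ states. Our lower bound also does not address randomized transition rules, or the time at which a unique leader emerges if this happens before the protocol is silent.

\end{document}
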